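\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\sfd}{\mathsf d}
\newcommand{\dY}{\mathsf d_{\Y}}
\newcommand{\mm}{\mathsf m}
\newcommand{\dd}{\mathrm d}
\newcommand{\dm}{\,\dd\mm}
\newcommand{\dsi}{\,\dd\sigma_t}
\newcommand{\RR}{\mathbb R}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\bR}{\mathbf R}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
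\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\HH}{H^{1,2}_{\mathrm H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\vP}{\vec P}
\newcommand{\se}{\mathsf e}
\newcommand{\sq}{\mathsf q}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}
\title[Bochner inequality for non-harmonic maps]{Bochner inequality for non-harmonic maps\\ from RCD spaces to CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gigli asked whether Bochner's formula has a counterpart for maps from an $\RCD(K,N)$ space to a $\CAT(0)$ space that are not harmonic. We show that every map in the domain of the Laplacian satisfies
\[
\tfrac12\mathbf\Delta|\dd u|^2\ \ge\ \langle\nabla\Delta u,\dd u\rangle+|\nabla^\top\dd u|^2\mm+\bar\pi\cdot\omega\,|\Ric|.
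\]
Here $\nabla^\top\dd u$ is a tangential Hessian, $\bar\pi$ is a capacitary representative of the pull-back metric, and $\omega|\Ric|$ is the polar decomposition of the Ricci tensor due to Brena and Gigli.

We also obtain the parabolic form of the inequality and the sharp Lichnerowicz inequality for maps into arbitrary $\CAT(0)$ spaces.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
For a smooth map $u$ from a Riemannian manifold to a manifold of non-positive sectional curvature, the formula of Eells and Sampson \cite{ES} gives
\begin{equation}\label{smooth}
\tfrac12\Delta|\dd u|^2\ge\langle\nabla\Delta u,\dd u\rangle+|\nabla\dd u|^2+\pi\cdot\mathrm{Ric}.
\end{equation}
Here $\pi$ is the pull-back metric, $|\dd u|^2=\tr\pi$ is the energy density and $\Delta u$ is the tension field. No equation is imposed on $u$. This is why \eqref{smooth} yields second order estimates, gradient bounds for the heat flow and spectral gaps.

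\bigskip

We study \eqref{smooth} when the source is an $\RCD(K,N)$ space and the target is a $\CAT(0)$ space. In this setting the Korevaar--Schoen energy \cite{KS} was developed in \cite{GT}, and the Laplacian of a map was defined in \cite{GN}.

For harmonic maps on smooth domains, inequalities for the energy density are proved in \cite{Fre,FZ}. Following \cite{ZZ,ZZZ}, Gigli \cite{Gig23} and Mondino--Semola \cite{MS} proved an inequality for harmonic maps on $\RCD$ domains, with the pointwise Lipschitz constant in place of $|\dd u|$; see \cite{Gen} for $\CAT(\kappa)$ targets. Lipschitz estimates are now available for the heat flow \cite{LSSW,ZZ26,HZZ}, with a parabolic Bochner inequality on smooth domains in \cite{ZZ26}. For Lipschitz regularity of more general Sobolev maps see \cite{HW}. As far as we know, the Bochner inequalities in the literature on $\RCD$ domains all concern the pointwise Lipschitz constant.

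At the end of the introduction of \cite{Gig23}, Gigli asks for the inequality for the energy density. He then poses what he regards as the more important question: whether there is a version of it for \emph{non-harmonic} maps. To answer it, we have to interpret three terms.
\begin{itemize}
\item[i)] The {\bf gradient of the Laplacian}. The vector $\Delta u(x)$ lies in a tangent cone of the target, and we cannot differentiate it. We can, however, pair it with $\dd u$ (Lemma \ref{lambda}). So we define, for a test function $\varphi$,
\[
\langle\nabla\Delta u,\dd u\rangle(\varphi):=-\int\varphi|\Delta u|^2+\langle\Delta u,\dd u(\nabla\varphi)\rangle\dm .
\]
\item[ii)] The {\bf Hessian}. The lack of such a notion is pointed out in \cite{MS}. We prove that $\pi$ has a covariant derivative. Koszul's formula then defines $\nabla^\top\dd u$, which for a smooth map is the component of $\nabla\dd u$ tangent to the image of $\dd u$.
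\item[iii)] The {\bf Ricci term}. The Ricci tensor of \cite{Gig18} is measure-valued and can charge $\mm$-null sets, whereas $\pi$ is defined only $\mm$-a.e. Here we use the idea of Brena and Gigli \cite{BG}. By means of orthonormal frames that live on Borel sets, they write $\Ric=\omega|\Ric|$, where $|\Ric|$ does not charge sets of zero capacity. We show that $\pi$ has a representative $\bar\pi$ defined up to such sets, so that $\bar\pi\cdot\omega|\Ric|$ is meaningful.
\end{itemize}
Our main result, Theorem \ref{main}, states that every $u$ in the domain of the Laplacian satisfies
\begin{equation}\label{intro}
\tfrac12\mathbf\Delta|\dd u|^2\ge\langle\nabla\Delta u,\dd u\rangle+|\nabla^\top\dd u|^2\mm+\bar\pi\cdot\omega\,|\Ric|,
\end{equation}
and that the last term is at least $K|\dd u|^2\mm$. The map is not assumed to be Lipschitz, continuous or bounded.

We add some comments.
\begin{itemize}
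\item[-] On a compact space, \eqref{intro} gives the Calder\'on--Zygmund inequality
\[
\int|\nabla^\top\dd u|^2+K|\dd u|^2\dm\le\int|\Delta u|^2\dm .
\]
We also obtain the estimate $|\dd u_s|^2\le e^{-2Ks}P_s|\dd u_0|^2$ along the harmonic map heat flow.
\item[-] If $K>0$, every Sobolev map into any $\CAT(0)$ space satisfies
\[
\inf_{p}\int\dY^2(u,p)\dm\le\frac{N-1}{KN}\int|\dd u|^2\dm ,
\]
see Theorem \ref{lich}. The constant is attained by linear functions on the round sphere. We do not know of an earlier proof, even for smooth domains.
\item[-] The proof averages $\dY^2(u(x),u(y))$ against the heat kernel. Doubling the variables and using quadrilateral comparison goes back to \cite{KS,ZZ}, and heat kernel averages are used in \cite{St05,Gig23,MS}. The new point is to contract the \emph{mixed} derivative of this function with the heat kernel on vector fields of \cite{Bra}. The defect of isometry of that kernel converges to the Ricci tensor (Proposition \ref{kerric}). We identify the limit one Borel piece at a time, as in \cite{BG}.
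\item[-] For real valued test functions \eqref{intro} is an equality. In general it omits the normal part of the Hessian, which we do not define. We prove the dimensional improvement only in integrated form on compact spaces.
\end{itemize}

\section{Preliminaries}
\subsection{RCD spaces}
Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,N)$ space with $1<N<\infty$, full support and essential dimension $n\ge1$ \cite{BS}. We use the calculus of \cite{Gig18} freely.

Fix a Borel orthonormal base $b_1,\dots,b_n$ of $L^0(T\X)$. A vector field is then an a.e.\ defined map $x\mapsto V_x\in T_x:=\RR^n$, and a $2$-tensor is a field of matrices. Norms of tensors are Hilbert--Schmidt norms. We write $Vk:=V\cdot\nabla k$.

A \emph{test function} is a bounded Lipschitz function in $D(\Delta)$ with Laplacian in $H^{1,2}\cap L^\infty$. Test functions form an algebra that contains cut-off functions. We denote by $\D$ the space of bounded vector fields in the Hodge--Sobolev space $\HH$. It is stable under multiplication by $H^{1,2}\cap L^\infty$, and $V\cdot W\in H^{1,2}$ for $V,W\in\D$. For $O$ open, $\Test_c(O)$ and $\D(O)$ consist of the elements with compact support in $O$.

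Let $P_t$ be the heat flow and $p_t$ its kernel. By \cite{JLZ}, for $t\le1$,
\begin{equation}\label{gauss}
p_t(x,y)+\sqrt t\,|\nabla_xp_t(x,y)|+t|\Delta_xp_t(x,y)|\le\frac{C}{\mm(B_{\sqrt t}(x))}e^{-\sfd^2(x,y)/5t}.
\end{equation}
Double integrals $\iint$ are taken with respect to $\mm\otimes\mm$. We set
\[
\sigma_t:=\tfrac1{2t}\,p_t\,\mm\otimes\mm,\qquad\delta\psi(x,y):=\psi(y)-\psi(x).
\]
For $C$ compact and $\varepsilon>0$, \eqref{gauss} gives
\begin{equation}\label{conc}
\sigma_t(\{x\in C,\ \sfd(x,y)\ge\varepsilon\})\to0\qquad\text{as }t\downarrow0 .
\end{equation}
For $\psi,\psi'\in H^{1,2}$ we have
\begin{equation}\label{var}
P_t(\psi\psi')-P_t\psi\,P_t\psi'=2\int_0^tP_s(\nabla P_{t-s}\psi\cdot\nabla P_{t-s}\psi')\,\dd s .
\end{equation}
Since $\|P_t\psi-\psi\|_{L^2}^2=o(t)$, it follows that
\begin{equation}\label{gamma}
\frac1{2t}\int\delta\psi\,\delta\psi'\,p_t(\cdot,y)\dm(y)\to\nabla\psi\cdot\nabla\psi'\qquad\text{in }L^1 .
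\end{equation}
We also use the reverse Poincar\'e inequality \cite{AGS} and the Bakry--Ledoux inequality \cite{EKS}, in the form
\begin{align}
2t|\nabla P_tk|^2&\le(1+o(1))P_t(k^2),\label{RP}\\
2t(\Delta P_tk)^2&\le(1+o(1))N\big(P_t|\nabla k|^2-e^{2Kt}|\nabla P_tk|^2\big).\label{BL}
\end{align}
Here $o(1)$ depends only on $Kt$.

\subsection{Cap-modules and Ricci tensor}
Sobolev functions and elements of $\HH$ have quasi-continuous representatives, defined $\capa$-a.e.\ \cite{DGP}. We use them without further mention. The Ricci tensor of \cite[Theorem 3.6.7]{Gig18} is a symmetric bilinear map from $\HH\times\HH$ to finite measures, continuous in total variation.

\begin{thm}[{\cite[Sections 2.1 and 2.3]{BG}}]\label{fine}
There is a countable Borel partition $\{A_k\}$ of $\X$ and, for each $k$, there are $v_1^k,\dots,v^k_{n(k)}\in\D$ that form an orthonormal base of $L^0_\capa(T\X)$ on $A_k$. Moreover, there are a $\sigma$-finite measure $|\Ric|\ll\capa$ and a symmetric $\omega\in L^0_\capa(T^{\otimes2}\X)$, of unit norm $|\Ric|$-a.e., such that
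\[
\Ric(V,W)=\omega\cdot(V\otimes W)\,|\Ric|\qquad\text{for all }V,W\in\HH .
\]
\end{thm}

Put $\bR(V,W):=\Ric(V,W)-KV\cdot W\,\mm$, so that $\bR(V,V)\ge0$. By the theorem,
\begin{equation}\label{local}
\bR(V,W)\mres A_k=\sum_{i,l}(V\cdot v_i^k)(W\cdot v_l^k)\,\bR(v_i^k,v_l^k)\mres A_k .
\end{equation}
In particular $\bR(\psi V,W)=\psi\bR(V,W)$ for $V\in\D$ and $\psi\in H^{1,2}\cap L^\infty$.

For a symmetric non-negative $T\in L^0_\capa(T^{\otimes2}\X)$ we define
\[
T\cdot\bR:=\sum_k\sum_{i,l}T(v_i^k,v_l^k)\,\bR(v_i^k,v_l^k)\mres A_k .
\]
This is a non-negative Borel measure, monotone in $T$. If $\tr T\in L^1_\loc(\mm)$, then
\[
T\cdot\omega|\Ric|=T\cdot\bR+K\tr T\,\mm .
\]

\subsection{Heat flow on vector fields}
By \cite[Theorem 3.6.7]{Gig18}, the form
\[
\Q(V,W):=\int\nabla V\cdot\nabla W\dm+\bR(V,W)(\X)
\]
is the Hodge form minus $K\int V\cdot W\dm$. It is closed and non-negative, with domain $\HH$. Its semigroup $\vP_t$ satisfies $\vP_t\nabla k=e^{Kt}\nabla P_tk$.

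By \cite{Bra}, $|\vP_tV|\le P_t|V|$, and there are linear contractions $M=M_t(x,y):T_y\to T_x$ such that
\[
\vP_tV(x)=\int M_t(x,y)V_y\,p_t(x,y)\dm(y).
\]
By separability, for a.e.\ $x$ the identity
\begin{equation}\label{kernel}
\int k(y)\nabla_xp_t(x,y)\dm(y)=e^{-Kt}\int M\nabla k(y)\,p_t(x,y)\dm(y)
\end{equation}
holds for all $k\in H^{1,2}$ at once. By truncation it also holds for compactly supported products of two Sobolev functions. We set
\[
\delta V:=MV_y-V_x\in T_x,\qquad J:=I-M^{\mathsf T}M\ge0\quad\text{on }T_y .
\]
For $V\in L^2(T\X)$ we then have
\begin{equation}\label{spec}
\int|\delta V|^2+J(V_y,V_y)\dsi=\frac1t\int V\cdot(V-\vP_tV)\dm .
\end{equation}
By the spectral theorem, as $t\downarrow0$ this quantity increases to $\Q(V,V)$ if $V\in\HH$, and to $+\infty$ otherwise. In the same way, $\int(\delta\psi)^2\dsi$ detects whether $\psi\in L^2$ belongs to $H^{1,2}$.

\subsection{Sobolev maps and their Laplacian}
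Let $(\Y,\dY)$ be a complete $\CAT(0)$ space. Since maps in $L^2$ have essentially separable range, we take $\Y$ to be separable. We write $\sfd_p:=\dY(\cdot,p)$, $\gamma_{ab}:[0,1]\to\Y$ for the geodesic from $a$ to $b$, and $\log_a:\Y\to T_a\Y$ for the $1$-Lipschitz logarithm to the tangent cone. Quadrilateral comparison (see \cite{KS,St03}) gives
\begin{equation}\label{quad}
\big|\dY^2(a,c)+\dY^2(b,c')-\dY^2(a,c')-\dY^2(b,c)\big|\le2\,\dY(a,b)\,\dY(c,c').
\end{equation}

Let $\Omega\subseteq\X$ be open and bounded. The choice $\Omega=\X$ is allowed when $\X$ is compact. A map $u\in L^2(\Omega,\Y)$ is \emph{Sobolev} if the functions $\phi\circ u$, with $\phi$ $1$-Lipschitz, are Sobolev and their gradients have a common bound in $L^2(\Omega)$. We recall the following facts from \cite{GT,DGPS}.

There is a symmetric non-negative tensor $\pi=\pi_u\in L^1$, the \emph{pull-back metric}. The seminorm $|v|_u:=\pi(v,v)^{1/2}$ satisfies
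\begin{equation}\label{pull}
|v\cdot\nabla(\phi\circ u)|\le\mathrm{Lip}(\phi)|v|_u,\qquad|v|_u=\sup_p|v\cdot\nabla(\sfd_p\circ u)|,
\end{equation}
where $p$ ranges over a countable dense set. The function $|\dd u|^2:=\tr\pi$ is $n+2$ times the Korevaar--Schoen energy density.

Up to a null set, $\X$ is covered by countably many Borel sets carrying biLipschitz charts $(\psi_1,\dots,\psi_n)$, with $\psi_i\in H^{1,2}$ Lipschitz. For $x$ in such a set, define $\xi=\xi(x,y)\in T_x$ by $\xi\cdot\nabla\psi_i(x)=\delta\psi_i$. Given a Sobolev function $g$, at a.e.\ $x$ we have, in the sense of approximate limits as $y\to x$,
\begin{equation}\label{diff}
\delta g=\xi\cdot\nabla g(x)+o(\sfd(x,y)),\qquad\dY^2(u(x),u(y))=\pi_x(\xi,\xi)+o(\sfd^2(x,y)).
\end{equation}
Moreover, $\xi/\sfd(x,y)$ is bounded and accumulates at a non-zero multiple of every unit vector, along every set of density one at $x$. Thus inequalities between increments pass to differentials.

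Fix a Sobolev map $\bar u$. Let $\E(u):=\frac12\int_\Omega|\dd u|^2\dm$ if $u$ is Sobolev and $\dY(u,\bar u)\in H^{1,2}_0(\Omega)$, and $\E(u):=+\infty$ otherwise. This functional is convex and lower semicontinuous on the $\CAT(0)$ space $L^2(\Omega,\Y)$ \cite{GT}. We write $u\in D(\Delta)$ if $\E$ has finite slope at $u$. The following is proved in \cite{May,GN}, with a different normalization of the energy.

\begin{thm}\label{flow}
The gradient flow $(u_s)$ of $\E$ starting from a map $u$ of finite energy satisfies $u_s\in D(\Delta)$ for $s>0$. The energy is continuous along it, and for every $w$,
\begin{equation}\label{evi}
\tfrac12\int\dY^2(u_{s+h},w)-\dY^2(u_s,w)\dm\le h\big(\E(w)-\E(u_{s+h})\big).
\end{equation}
Each $u\in D(\Delta)$ has a Laplacian $\Delta u(x)\in T_{u(x)}\Y$. It is the section of least $L^2$ norm such that
\begin{equation}\label{subd}
\E(w)\ge\E(u)-\int\langle\Delta u,\log_uw\rangle\dm\qquad\text{for every }w .
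\end{equation}
For such $u$, the flow has speed at most $\|\Delta u\|_{L^2}$, and $s^{-1}\log_uu_s\to\Delta u$ in $L^2$ as $s\downarrow0$. Finally, $-\frac{\dd}{\dd s}\E(u_s)=|\dot u_s|^2=\|\Delta u_s\|^2_{L^2}$ for a.e.\ $s$.
\end{thm}

\section{Main Part}
\subsection{Ricci tensor and heat kernel}
The left hand side of \eqref{spec} has two terms, and so does $\Q$. We first show that they correspond to each other.

\begin{prop}\label{kerric}
Let $V,W\in\D$ and $Z\in L^2\cap L^\infty(T\X)$. Let $\psi$ be a test function and let $\varphi$ be Lipschitz with compact support. Then, as $t\downarrow0$,
\begin{align}
\int\delta\psi\;Z_x\cdot\delta V\dsi&\to\int Z\cdot\nabla_{\nabla\psi}V\dm,\label{cov}\\
\int\varphi(y)J(V_y,W_y)\dsi&\to\int\varphi\,\dd\bR(V,W).\label{ric}
\end{align}
\end{prop}
\begin{proof}
We use the interpolation method of Bakry and \'Emery.

\step1 Put $Z_s:=\vP_sZ$, $V_s:=\vP_{t-s}V$ and $\psi_s:=P_{t-s}\psi$. For $0<s<t$, the derivative of $\int\psi_sZ_s\cdot V_s\dm$ is
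\[
\Q(\psi_sZ_s,V_s)-\Q(Z_s,\psi_sV_s)+\int\nabla\psi_s\cdot\nabla(Z_s\cdot V_s)\dm .
\]
The Ricci terms cancel by \eqref{local}. By the Leibniz rule, what remains is $2\int Z_s\cdot\nabla_{\nabla\psi_s}V_s\dm$. Hence
\begin{equation}\label{interp}
\int Z\cdot\big(\vP_t(\psi V)-P_t\psi\,\vP_tV\big)\dm=2\int_0^t\!\!\int Z_s\cdot\nabla_{\nabla\psi_s}V_s\dm\,\dd s .
\end{equation}
The left hand side differs from $\iint\delta\psi\,Z_x\cdot\delta V\,p_t$ by $\int(P_t\psi-\psi)Z\cdot(\vP_tV-V)\dm=o(t)$. As $t\downarrow0$, uniformly in $s$, we have $\nabla V_s\to\nabla V$ and $\nabla\psi_s\otimes Z_s\to\nabla\psi\otimes Z$ in $L^2$. This proves \eqref{cov}.

\step2 Let $\Xi(x,y)=\sum_j\psi^j(y)Z^j_x$ be a finite sum, with $\psi^j,Z^j$ as in the statement. Apply \eqref{interp} to each term and write $\vP_sZ^j$ through its kernel. Since $M_s$ is a contraction,
\[
\iint\Xi\cdot(MV_y-\vP_tV(x))\,p_t\le2\int_0^t\|\nabla V_s\|_{L^2}\Big(\iint\Big|\sum_j\nabla\psi^j_s(y)\otimes Z^j_x\Big|^2p_s\Big)^{1/2}\dd s .
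\]
By \eqref{var},
\[
2\int_0^t\!\!\iint\Big|\sum_j\nabla\psi^j_s(y)\otimes Z^j_x\Big|^2p_s\,\dd s\le\iint|\Xi|^2p_t .
\]
Such $\Xi$ are dense in $L^2(p_t\,\mm\otimes\mm)$. The Cauchy--Schwarz inequality and duality therefore give
\[
\iint|MV_y-\vP_tV(x)|^2p_t\le2\int_0^t\|\nabla\vP_sV\|_{L^2}^2\,\dd s .
\]
Adding $\|\vP_tV-V\|^2_{L^2}=o(t)$, we obtain $\limsup\int|\delta V|^2\dsi\le\|\nabla V\|^2_{L^2}$.

\step3 Expand $\int|\delta V-\sum_j\delta\psi^jZ^j_x|^2\dsi\ge0$ and use \eqref{cov} and \eqref{gamma}. The tensors $\sum_j\nabla\psi^j\otimes Z^j$ are dense in $L^2$, so $\liminf\int|\delta V|^2\dsi\ge\|\nabla V\|_{L^2}^2$. Now \eqref{spec} gives $\int J(V_y,V_y)\dsi\to\bR(V,V)(\X)$. Polarizing and replacing $V$ by $\varphi V$ yields \eqref{ric}.
\end{proof}

The next lemma will allow us to integrate by parts in $y$.

\begin{lem}\label{stein}
If $\psi$ is a test function and $V=\nabla\psi$, then
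\[
\int\big(\delta\psi+2t\,V_y\cdot\nabla_y\log p_t\big)^2\dsi\to0 .
\]
\end{lem}
\begin{proof}
Expand the square. The first term tends to $\|V\|_{L^2}^2$ by \eqref{gamma}. Since $P_t1=1$, the mixed term equals $-2\int V\cdot\nabla P_t\psi\dm$, which tends to $-2\|V\|^2_{L^2}$. By duality, \eqref{RP} gives for a.e.\ $y$
\[
2t\int(V_y\cdot\nabla_yp_t)^2\,p_t^{-1}\dm(x)\le(1+o(1))|V_y|^2 .
\]
So the upper limit of the last term is at most $\|V\|^2_{L^2}$.
\end{proof}

\subsection{Differential and energy}
In this section $u$ is any Sobolev map, and $f(x,y):=\dY^2(u(x),u(y))$.

\begin{lem}\label{lambda}
For a.e.\ $x$ there is a positively homogeneous map $\Lambda_x:T_{u(x)}\Y\to T_x$ such that
\begin{equation}\label{liplam}
|(\Lambda_x(\zeta)-\Lambda_x(\zeta'))\cdot v|\le\sfd_{T_{u(x)}\Y}(\zeta,\zeta')\,|v|_u ,
\end{equation}
and such that, for every $p\in\Y$, the vector $\Lambda_x(p):=\Lambda_x(\log_{u(x)}p)$ is the approximate gradient of $-\frac12\sfd_p^2\circ u$ at $x$.
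\end{lem}
\begin{proof}
At a.e.\ $x$ the approximate gradient $\Lambda_x(p)$ exists for all $p$ in a countable dense set. By \eqref{quad}, the increments of $\sfd_p^2\circ u$ and $\sfd_q^2\circ u$ differ by at most $2\dY(p,q)f^{1/2}$. By \eqref{diff}, the gradient therefore exists for every $p$, and
\[
|(\Lambda_x(p)-\Lambda_x(q))\cdot v|\le\dY(p,q)|v|_u,\qquad\Lambda_x(u(x))=0 .
\]
Let $p'=\gamma_{u(x)p}(\lambda)$. By the $\CAT(0)$ inequality, $\sfd_{p'}^2-(1-\lambda)\sfd^2_{u(x)}-\lambda\sfd_p^2$ attains its maximum at $u(x)$. Hence $\Lambda_x(p')=\lambda\Lambda_x(p)$. Apply the Lipschitz bound to points that tend to $u(x)$ along two geodesics, and rescale. This gives \eqref{liplam} on a dense subset of the cone, and $\Lambda_x$ extends by continuity.
\end{proof}

We define $\langle\zeta,\dd u(v)\rangle:=\Lambda_x(\zeta)\cdot v$. Note that $\nabla_xf=-2\Lambda_x(u(y))$.

The function $\Lambda_x(\cdot)\cdot v$ is Lipschitz on $\Y$, so we can differentiate once more:
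\[
G_{x,y}(v,w):=w\cdot\nabla_y\big(\Lambda_x(u(y))\cdot v\big),\qquad v\in T_x,\ w\in T_y .
\]
By \eqref{pull} and \eqref{liplam}, $|G(v,w)|\le|v|_u|w|_u$ for a.e.\ $(x,y)$. Thus $\pi_x(v,v)+2G(v,w)+\pi_y(w,w)$ is a non-negative quadratic form. So there are linear maps $D_x,D_y$ from $T_x,T_y$ to a Euclidean space with
\begin{equation}\label{gram}
D_x^{\mathsf T}D_x=\pi_x,\qquad D_y^{\mathsf T}D_y=\pi_y,\qquad D_x^{\mathsf T}D_y=G .
\end{equation}
These maps depend on the pair $(x,y)$, and only their scalar products will matter. With $\Theta:=D_yM^{\mathsf T}-D_x$, we have the basic identity
\begin{equation}\label{q}
\sq_t(x,y):=|\dd u|^2(x)+|\dd u|^2(y)-2M\cdot G=|\Theta|^2+\tr(\pi_yJ)\ge0 .
\end{equation}
The first term on the right will produce the Hessian, and the second the Ricci tensor.

From now on $\eta\in\Test_c(\Omega)$ takes values in $[0,1]$, and $\Omega_\eta$ is the interior of $\{\eta=1\}$. Applying \eqref{kernel} to the components of $\eta\Lambda_x(u(\cdot))$ gives
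\begin{equation}\label{mixed}
\int\eta\,\nabla_xf\cdot\nabla_xp_t\dm(y)=e^{-Kt}\int\big(-2\eta\,M\cdot G+\nabla_xf\cdot M\nabla\eta\big)p_t\dm(y).
\end{equation}

\begin{lem}\label{energy}
The functions $\se_t[u](x):=\frac1{2t}\int\eta(y)f\,p_t\dm(y)$ converge to $|\dd u|^2$ in $L^1_\loc(\Omega_\eta)$. For $t\le1$, their local $L^1$ norms are bounded in terms of $\int_\Omega|\dd u|^2+\sfd_o^2(u)\dm$, where $o\in\Y$ is fixed.
\end{lem}
\begin{proof}
Let $0\le\varphi\in\Test_c(\Omega_\eta)$, and let $S$ be the support of $\eta$. Approximating $u$ by simple maps shows that $\iint_{S\times S}fp_t\to0$. By \eqref{kernel} and \eqref{mixed},
\[
\frac{\dd}{\dd t}\iint\varphi(x)\eta(y)fp_t=-\iint\eta\,\nabla_x(\varphi f)\cdot\nabla_xp_t=2e^{-Kt}\iint\varphi\eta\,M\cdot G\,p_t+r_t ,
\]
where
\[
|r_t|\le C\iint_{S\times S}\big(f+f^{1/2}(|\dd u|(x)+|\dd u|(y))\big)p_t\to0 .
\]
Together with \eqref{q}, this gives the uniform bound and $\limsup\int\varphi\,\se_t\dm\le\int\varphi|\dd u|^2\dm$.

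By \eqref{diff} and \eqref{gauss}, for a.e.\ $x\in\Omega_\eta$ we have $\frac1{2t}\int(\pi_x(\xi,\xi)-\eta f)^+p_t\dm(y)\to0$. By \eqref{gamma} applied to the charts, $\frac1{2t}\int\pi_x(\xi,\xi)p_t\dm(y)\to\tr\pi_x$ in measure. Hence $(|\dd u|^2-\se_t)^+\to0$ in $L^1(\Omega_\eta)$. With the previous upper bound, this proves the convergence.
\end{proof}

The following variation formula is modelled on \cite[Section 2.4]{KS}.

\begin{lem}\label{variation}
Let $u,v$ be Sobolev maps.
\begin{enumerate}[label=\roman*)]
\item Let $\varphi\ge0$ be Lipschitz with compact support in $\Omega$, let $\E(u)<\infty$, and put $w_\varepsilon:=\gamma_{uv}(\varepsilon\varphi)$. Then
\[
\limsup_{\varepsilon\downarrow0}\frac{\E(w_\varepsilon)-\E(u)}\varepsilon\le\int\varphi\big(|\dd u||\dd v|-|\dd u|^2\big)+\langle\log_uv,\dd u(\nabla\varphi)\rangle\dm .
\]
\item If $u_j\to u$ in $L^2$ and $\E(u_j)\to\E(u)<\infty$, then $\pi_{u_j}\to\pi_u$ in $L^1$.
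\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda:\Omega\to[0,1]$ be Lipschitz. The map $w:=\gamma_{uv}(\lambda)$ is Sobolev by convexity of the distance. Put $\rho:=\dY^2(u,v)$. Unprimed quantities are evaluated at $x$ and primed ones at $y$. Set
\[
\alpha:=\dY^2(v,u')-\rho,\qquad\beta:=\dY^2(u,v')-\rho' .
\]
Two applications of the $\CAT(0)$ inequality give
\begin{align*}
\dY^2(w,w')\le{}&(1-\lambda)(1-\lambda')\dY^2(u,u')+\lambda\lambda'\dY^2(v,v')+\lambda(1-\lambda')(\alpha+\beta)\\
&+(\lambda'-\lambda)\beta+(\lambda'-\lambda)(\lambda'\rho'-\lambda\rho).
\end{align*}
By \eqref{quad}, $|\alpha+\beta|\le2\dY(u,u')\dY(v,v')$. By Lemma \ref{lambda}, $\alpha=-2\Lambda_x(v(x))\cdot\xi+o(\sfd(x,y))$. Passing to differentials, for a.e.\ $x$ and all $z\in T_x$ we get
\[
|z|_w^2\le\big((1-\lambda)|z|_u+\lambda|z|_v\big)^2+(z\cdot\nabla\lambda)\big(2\Lambda_x(v(x))+\nabla(\lambda\rho)\big)\cdot z .
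\]
For i), take $\lambda=\varepsilon\varphi$, sum over $z=b_a$ and integrate.

For ii), take $\lambda=\frac12$ and $v=u_j$, and complete a Borel unit field $z$ to an orthonormal base. The midpoint map $w_j$ then satisfies
\[
\E(w_j)\le\tfrac12\big(\E(u)+\E(u_j)\big)-\tfrac18\int(|z|_u-|z|_{u_j})^2\dm .
\]
Since $w_j\to u$ and $\E$ is lower semicontinuous, $|z|_{u_j}\to|z|_u$ in $L^2$. Polarization concludes the proof.
\end{proof}

\subsection{Hessian and fine pull-back metric}
Maps in $D(\Delta)$ can have unbounded differential, so the next definition involves a truncation.

\begin{defn}
Let $O$ be open, let $\pi\in L^1_\loc(O)$ be a symmetric non-negative tensor, and put $\se:=\tr\pi$. We call $\pi$ \emph{regular} in $O$ if $\sqrt\se\in H^{1,2}_\loc(O)$ and $\chi(\se)\pi Z\in\HH$ for all $Z\in\D(O)$ and $\chi\in C^1_c([0,\infty))$.
\end{defn}

A regular $\pi$ has a covariant derivative $\nabla\pi$ and a fine representative $\bar\pi\in L^0_\capa(T^{\otimes2}\X)$ on $O$. They are characterized by
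\begin{align*}
\nabla_V(\chi(\se)\pi Z)&=V(\chi(\se))\,\pi Z+\chi(\se)\big((\nabla_V\pi)Z+\pi\nabla_VZ\big)&&\mm\text{-a.e.},\\
\chi(\se)\bar\pi Z&=\text{quasi-continuous representative of }\chi(\se)\pi Z&&\capa\text{-a.e.}
\end{align*}
To construct them, take $\chi=1$ on $[0,r]$ and let $Z$ be a cut-off of $v^k_i$. The formulas then define both tensors on $A_k\cap\{\se<r\}$. These sets cover $O$ up to a $\capa$-null set. For general $Z$, write $Z=\sum_i(Z\cdot v_i^k)v_i^k$ on $A_k$ and use the Leibniz rule and locality.

An inequality between Sobolev functions that holds $\mm$-a.e.\ also holds $\capa$-a.e. Hence $\bar\pi$ is symmetric and $0\le\bar\pi\le\se I$. Differentiating $\se=\sum_i\pi(v_i^k,v_i^k)$ on $A_k$ gives $V\se=\tr\nabla_V\pi$.

\begin{defn}
For $\pi$ regular, set
\begin{align*}
2\Gamma(V,Z,W)&:=(\nabla_V\pi)(Z,W)+(\nabla_Z\pi)(V,W)-(\nabla_W\pi)(V,Z),\\
h_\pi^2&:=\sum_{a,c}\ \sup_{w\in T_x}\big(2\Gamma(b_a,b_c,w)-\pi(w,w)\big)\in[0,\infty].
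\end{align*}
For $\pi=\pi_u$ we write $|\nabla^\top\dd u|:=h_\pi$. For $0\le\varphi\in\Test_c(\X)$ we put
\[
\B_\varphi(\pi):=\int\varphi\,h_\pi^2\dm+\int\varphi\,\dd(\bar\pi\cdot\bR)
\]
if $\pi$ is regular in $\{\varphi>0\}$, and $\B_\varphi(\pi):=+\infty$ otherwise.
\end{defn}

Where $h_\pi<\infty$, there are vectors $H_{ac}$, unique modulo $\ker\pi$, with $\Gamma(b_a,b_c,\cdot)=\pi H_{ac}$. They are the components of $\nabla^\top\dd u$, and $h_\pi^2=\sum_{a,c}\pi(H_{ac},H_{ac})$. Since $(\nabla_V\pi)(Z,W)=\Gamma(V,Z,W)+\Gamma(V,W,Z)$, it follows that
\begin{equation}\label{kato}
|\nabla\pi|\le2\sqrt\se\,h_\pi,\qquad|\nabla\sqrt\se|\le h_\pi .
\end{equation}

\begin{rem}
For a smooth map, $\Gamma(V,Z,W)=\langle\nabla\dd u(V,Z),\dd u(W)\rangle$. So $h_\pi$ is the norm of the projection of $\nabla\dd u$ onto the image of $\dd u$. For a real valued test function $u$ on $\X$, we have $h_\pi=|\mathrm{Hess}\,u|$ and $\bar\pi=\nabla u\otimes\nabla u$.\fr
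\end{rem}

\begin{prop}\label{lsc}
The functional $\B_\varphi$ is lower semicontinuous under $L^1_\loc$ convergence in $O:=\{\varphi>0\}$.
\end{prop}
\begin{proof}
Let $\pi_j\to\pi$ with $\B_\varphi(\pi_j)$ bounded. By \eqref{kato}, $\sqrt{\se_j}\to\sqrt\se$ weakly in $H^{1,2}_\loc(O)$. Fix $\chi$. The tensors $T_j:=\chi(\se_j)\pi_j$ are uniformly bounded and converge locally in measure to $T:=\chi(\se)\pi$.

For $Z\in\D(O)$, \eqref{kato} and \eqref{local} give
\[
|\nabla(T_jZ)|\le C(h_{\pi_j}|Z|+|\nabla Z|),\qquad\bR(T_jZ,T_jZ)\le C|Z|^2\,\bar\pi_j\cdot\bR .
\]
Hence $T_jZ\to TZ$ weakly in $\HH$, and $\pi$ is regular. From now on let $0\le\chi\le1$.

We have
\[
\chi(\se_j)(\nabla\pi_j)Z=\nabla(T_jZ)-T_j\nabla Z-\nabla\sqrt{\se_j}\otimes2\sqrt{\se_j}\,\chi'(\se_j)\pi_jZ .
\]
So $\chi(\se_j)\Gamma_j\to\chi(\se)\Gamma$ weakly in $L^2_\loc(O)$. For bounded fields $w_{ac}$ with compact support in $O$, pass to the limit in
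\[
\int\varphi h^2_{\pi_j}\dm\ge\sum_{a,c}\int\varphi\,\chi(\se_j)\big(2\Gamma_j(b_a,b_c,w_{ac})-\pi_j(w_{ac},w_{ac})\big)\dm .
\]
Then take the supremum over the $w_{ac}$ and let $\chi\uparrow1$. This handles the first term of $\B_\varphi$.

For the second term, let $C\subset O$ be compact, and let $Z_i\in\D(O)$ be a cut-off of $v_i^k$ that agrees with it near $C$. By \eqref{local},
\[
\int_{A_k\cap C}\varphi\,\dd(\bar\pi_j\cdot\bR)\ge\int_{A_k\cap C}\varphi\,\chi(\se_j)\,\dd(\bar\pi_j\cdot\bR)=\sum_i\int_{A_k\cap C}\varphi\,\dd\bR(T_jZ_i,Z_i).
\]
Each term on the right is a continuous linear functional of $T_jZ_i\in\HH$, so it passes to the limit. Sum over $k$, and let $C\uparrow O$ and $\chi\uparrow1$.
\end{proof}

We now extract the Hessian and the Ricci term from \eqref{q}.

\begin{prop}\label{lower}
Let $u$ be a Sobolev map with $|\dd u|\in L^\infty_\loc(\Omega)$, and let $0\le\varphi\in\Test_c(\Omega_\eta)$. Then
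\[
\B_\varphi(\pi_u)\le\liminf_{t\downarrow0}\int\varphi(x)\eta(y)\,\sq_t\dsi .
\]
\end{prop}
\begin{proof}
We work along a sequence $t\downarrow0$ on which the right hand side converges to a finite limit, and we pass to subsequences freely. Let $O:=\{\varphi>0\}$. Set $D_x:=0$ for $x$ outside the support of $\eta$. Then $\sq_t$ is uniformly bounded on $\X\times\X$, and by \eqref{conc} the factor $\eta$ can be dropped.

Call a uniformly bounded family $a_t(x,y)$ \emph{of first order} if $\int_{C\times\X}|a_t|^2\dsi$ is bounded for every compact $C\subset O$. Call it \emph{of second order} if the same holds for $|a_t|$. A product of two first order families is of second order. By \eqref{conc}, a second order family satisfies
\begin{equation}\label{negl}
\int_{C\times\X}|a_t||\delta\psi|\dsi\to0\qquad\text{for every bounded Lipschitz }\psi .
\end{equation}
By \eqref{q}, $\Theta$ and $D_yJ^{1/2}$ are of first order. By \eqref{spec}, so are $\delta Z$ and $J^{1/2}Z_y$ for $Z\in\D$.

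\step1 We show that $\pi$ is regular. Since $M\cdot G\le|D_x||D_y|$, we have $(\delta|\dd u|)^2\le\sq_t$. Hence $|\dd u|\in H^{1,2}_\loc(O)$.

Let $Z\in\D(O)$ and $Y_Z:=D_yZ_y-D_xZ_x$. From $Z_y=M^{\mathsf T}(Z_x+\delta Z)+JZ_y$ we get
\begin{equation}\label{Y}
Y_Z=\Theta Z_x+D_x\delta Z+\big[\Theta\,\delta Z+(D_yJ^{1/2})(J^{1/2}Z_y)\big].
\end{equation}
The bracket is of second order, so $Y_Z$ is of first order. Therefore so are
\[
\delta(\pi Z)=\Theta^{\mathsf T}D_yZ_y+D_x^{\mathsf T}Y_Z\qquad\text{and}\qquad J^{1/2}\pi_yZ_y=(D_yJ^{1/2})^{\mathsf T}D_yZ_y .
\]
By \eqref{conc} and \eqref{spec}, $\pi Z\in\HH$. Thus $\pi$ is regular in $O$.

\step2 By \eqref{gamma}, the Cauchy--Schwarz inequality and separability, along a subsequence there is a $3$-tensor $\Gamma'\in L^2_\loc(O)$ such that
\begin{equation}\label{weak}
\int\delta\psi\;\Theta Z_x\cdot D_xW_x\dsi\to\int\Gamma'(\nabla\psi,Z,W)\dm .
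\end{equation}
Here $\psi$ is any test function, and $Z,W$ are bounded Borel fields, with $W$ compactly supported in $O$. If moreover $Z\in\D(O)$ and $V=\nabla\psi$, then \eqref{Y}, \eqref{negl} and \eqref{cov} give
\begin{equation}\label{weakY}
\int\delta\psi\;Y_Z\cdot D_xW_x\dsi\to\int\Gamma'(V,Z,W)+\pi(\nabla_VZ,W)\dm .
\end{equation}
Now $\delta(\pi(Z,Z))=2Y_Z\cdot D_xZ_x+|Y_Z|^2$, and the last term is of second order. Use \eqref{weakY} with $W=gZ$, for $g$ bounded and Borel, and compare with \eqref{gamma}. This gives $2\Gamma'(V,Z,Z)=(\nabla_V\pi)(Z,Z)$. By polarization,
\begin{equation}\label{metric}
\Gamma'(V,Z,W)+\Gamma'(V,W,Z)=(\nabla_V\pi)(Z,W).
\end{equation}

\step3 We show that $\Gamma'$ is symmetric in its first two entries. Let $V=\nabla\psi$ and $Z=\nabla\psi'$ with $\psi,\psi'\in\Test_c(O)$, and put $k_x:=\Lambda_x(u(\cdot))\cdot W_x$. Then
\[
Y_Z\cdot D_xW_x=Zk_x(y)-\pi(W,Z)(x).
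\]
This family is of first order. By Lemma \ref{stein}, we may therefore replace $\delta\psi\,\sigma_t$ in \eqref{weakY} by $-V_y\cdot\nabla_yp_t\,\mm\otimes\mm$. We do the same with the roles of $V$ and $Z$ exchanged.

Put $U:=[V,Z]+Z\dive V-V\dive Z\in L^2(T\X)$. For $p=p_t(x,\cdot)$ we have
\[
\int Vk\,Zp-Zk\,Vp\dm=\int p\,Uk\dm .
\]
This holds for test functions $k$ by integration by parts, and hence for $k=k_x$ by density. It follows that $\int(\delta\psi\,Y_Z-\delta\psi'\,Y_V)\cdot D_xW_x\dsi$ equals
\[
\iint G(W_x,U_y)\,p_t-\int\pi(W,Z)P_t\dive V-\pi(W,V)P_t\dive Z\dm+o(1).
\]
The double integral tends to $\int\pi(W,U)\dm$. Indeed, this is true for $U\in\D(O)$ because $Y_U$ is of first order, and it extends to our $U$ by density because $G$ is bounded. So the whole expression tends to $\int\pi(W,[V,Z])\dm$.

Comparing with \eqref{weakY} gives $\Gamma'(V,Z,W)=\Gamma'(Z,V,W)$. Together with \eqref{metric}, this forces $\Gamma'=\Gamma$.

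\step4 For each $a$, let $w_a(x,y)=\sum_l\delta\psi_l\,W_{a,l}(x)$, with $\psi_l$ and $W_{a,l}$ as in \eqref{weak}. Integrate the inequality
\[
|\Theta b_a|^2\ge2\Theta b_a\cdot D_xw_a-|D_xw_a|^2 .
\]
Putting $w_{ca}:=\sum_l(b_c\cdot\nabla\psi_l)W_{a,l}$, we obtain from \eqref{weak} and \eqref{gamma}
\[
\liminf\int\varphi(x)|\Theta|^2\dsi\ge\sum_{a,c}\int\varphi\big(2\Gamma(b_c,b_a,w_{ca})-\pi(w_{ca},w_{ca})\big)\dm .
\]
The families $(w_{ca})$ of this form are dense in $L^2$ on compact subsets of $O$. So the lower limit is at least $\int\varphi h_\pi^2\dm$.

\step5 The $y$-marginals of $\tr(\pi_yJ)\,\sigma_t$ are locally bounded in $O$, by \eqref{conc}. Let $\mu$ be a weak limit on $O$. By \eqref{negl},
\[
\liminf\int\varphi(x)\tr(\pi_yJ)\dsi\ge\int_O\varphi\,\dd\mu .
\]
It remains to prove that $\mu\ge\bar\pi\cdot\bR$.

Take finitely many $Z_i\in\D(O)$ and let $A:=\sum_iZ_i\otimes Z_i$. At the point $y$, the inequality $\tr((I-A)\pi(I-A)J)\ge0$ reads
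\[
\tr(\pi J)\ge2\sum_iJ(\pi Z_i,Z_i)-\sum_{i,l}J\big(\pi(Z_i,Z_l)Z_i,Z_l\big).
\]
By Step 1, all the fields on the right belong to $\D$. So \eqref{ric} yields, as measures on $O$,
\[
\mu\ge2\sum_i\bR(\pi Z_i,Z_i)-\sum_{i,l}\bR\big(\pi(Z_i,Z_l)Z_i,Z_l\big).
\]
Choose for $Z_i$ a cut-off of $v_i^k$ that agrees with it near a compact set $C\subset O$. By \eqref{local}, the restriction of the right hand side to $A_k\cap C$ is exactly $\bar\pi\cdot\bR$. Since $k$ and $C$ are arbitrary, $\mu\ge\bar\pi\cdot\bR$. Adding this to Step 4 and recalling \eqref{q} finishes the proof.
\end{proof}

\subsection{Bochner inequality}
We prove the parabolic inequality first, because along the flow the terms containing $\Delta u$ combine into a time derivative. The inequality for a single map then follows by differentiating at time zero.

\begin{thm}\label{main}
Let $u\in D(\Delta)$. Then $\pi=\pi_u$ is regular in $\Omega$, $|\nabla^\top\dd u|\in L^2_\loc(\Omega)$, and $\bar\pi\cdot\omega|\Ric|$ is a Radon measure on $\Omega$ bounded below by $K|\dd u|^2\mm$. For every $0\le\varphi\in\Test_c(\Omega)$,
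\begin{equation}\label{bochner}
\begin{split}
&\int\varphi|\nabla^\top\dd u|^2\dm+\int\varphi\,\bar\pi\cdot\omega\,\dd|\Ric|\\
&\qquad\le\int\tfrac12|\dd u|^2\Delta\varphi+\varphi|\Delta u|^2+\langle\Delta u,\dd u(\nabla\varphi)\rangle\dm .
\end{split}
\end{equation}
Moreover, the flow starting from $u$ satisfies, for $0\le s_1<s_2$,
\begin{equation}\label{parab}
\Big[\tfrac12\int\varphi|\dd u_s|^2\dm\Big]_{s_1}^{s_2}+\int_{s_1}^{s_2}\B_\varphi(\pi_{u_s})\,\dd s\le\int_{s_1}^{s_2}\!\!\int\big(\tfrac12\Delta\varphi-K\varphi\big)|\dd u_s|^2\dm\,\dd s .
\end{equation}
If $\Omega=\X$, then $|\dd u_s|^2\le e^{-2Ks}P_s|\dd u|^2$.
\end{thm}
\begin{proof}
By Lemma \ref{variation}, $s\mapsto\pi_{u_s}$ is continuous in $L^1$.

\step1 Let $p\in\Y$, and let $\phi\ge0$ be Lipschitz with compact support in $\Omega$. We claim that for every $s\ge0$,
\begin{equation}\label{onepoint}
\limsup_{h\downarrow0}\frac1h\int\phi\big(\sfd_p^2(u_{s+h})-\sfd_p^2(u_s)\big)\dm\le-\int2\phi|\dd u_s|^2+\nabla\phi\cdot\nabla\sfd_p^2(u_s)\dm .
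\end{equation}
If $w=\gamma_{ap}(\lambda)$, the triangle inequality gives, for every $c\in\Y$,
\[
\lambda\big(\sfd_p^2(c)-\sfd_p^2(a)\big)\le\dY^2(c,w)-\dY^2(a,w).
\]
Use this with $a=u_s$, $c=u_{s+h}$ and $\lambda=\varepsilon\phi$. By \eqref{evi}, the left hand side of \eqref{onepoint} is at most $\frac2\varepsilon(\E(w_\varepsilon)-\E(u_s))$, where $w_\varepsilon=\gamma_{u_sp}(\varepsilon\phi)$. Lemma \ref{variation} with $v\equiv p$ proves the claim.

\step2 Choose $\eta$ so that $\varphi\in\Test_c(\Omega_\eta)$. Let $f_s$ be the two-point function of $u_s$, and put
\[
I(s):=\iint\varphi(x)\eta(y)f_s\,p_t .
\]
This function is Lipschitz on bounded intervals. By \eqref{quad}, $f_{s+h}-f_s$ equals
\[
\big[\dY^2(u_{s+h}(x),u_s(y))-f_s\big]+\big[\dY^2(u_s(x),u_{s+h}(y))-f_s\big],
\]
up to an error that contributes $O(h^2)$ to $I$.

Apply \eqref{onepoint} to the first bracket with $p=u_s(y)$ and $\phi=\varphi\,p_t(\cdot,y)$. Apply it to the second with $p=u_s(x)$ and $\phi=\eta\,p_t(x,\cdot)$. Then integrate in the remaining variable. Fatou's lemma applies because the flow is Lipschitz in $L^2$. Writing $\se:=|\dd u_s|^2$ and $f:=f_s$, we get for a.e.\ $s$
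\[
I'\le-2\iint\varphi\eta\,(\se(x)+\se(y))p_t-\iint\eta\,\nabla_x(\varphi p_t)\cdot\nabla_xf-\iint\varphi\,\nabla_y(\eta p_t)\cdot\nabla_yf .
\]
By \eqref{gauss}, the terms that contain derivatives of $\eta$ are $o(t)$, locally uniformly in $s$. Up to such terms, the last summand equals
\[
\iint\varphi\eta f\Delta_yp_t=\iint\varphi\eta f\Delta_xp_t=-\iint\eta\,\nabla_x(\varphi f)\cdot\nabla_xp_t .
\]
So, by \eqref{mixed}, the last two summands add up to
\[
\iint\eta f p_t\,\Delta\varphi-2\iint\varphi\eta\,\nabla_xf\cdot\nabla_xp_t+o(t)=\iint\eta fp_t\,\Delta\varphi+4e^{-Kt}\iint\varphi\eta\,M\cdot G\,p_t+o(t).
\]
Divide by $4t$ and note that
\[
\se(x)+\se(y)-2e^{-Kt}M\cdot G=e^{-Kt}\sq_t+(1-e^{-Kt})(\se(x)+\se(y)).
\]
Now integrate in $s$ and let $t\downarrow0$. By Lemma \ref{energy} and dominated convergence,
\begin{equation}\label{twopoint}
\begin{split}
&\Big[\tfrac12\int\varphi|\dd u_s|^2\dm\Big]_{s_1}^{s_2}+\limsup_{t\downarrow0}\int_{s_1}^{s_2}\!\!\int\varphi\eta\,\sq_t\dsi\,\dd s\\
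&\qquad\le\int_{s_1}^{s_2}\!\!\int\big(\tfrac12\Delta\varphi-K\varphi\big)|\dd u_s|^2\dm\,\dd s .
\end{split}
\end{equation}

\step3 We show that $|\dd u_S|$ is locally bounded for $S>0$ (compare \cite{HZZ}). Since $\sq_t\ge0$, \eqref{twopoint} says that $g_s:=e^{2Ks}|\dd u_s|^2$ is a weak subsolution of the heat equation. By continuity of $g_s$ in $L^1$ and approximation with Riemann sums, we can test it with $\eta P_{S-s}\psi$, where $0\le\psi\in\Test_c(\Omega_\eta)$. This gives
\[
\int\psi g_S\dm\le\int\eta g_0P_S\psi\dm+\int_0^S\!\!\int\big(2\nabla\eta\cdot\nabla P_{S-s}\psi+\Delta\eta\,P_{S-s}\psi\big)g_s\dm\,\dd s .
\]
If $\psi$ is supported in a fixed compact subset of $\Omega_\eta$, the right hand side is at most $C\|\psi\|_{L^1}$ by \eqref{gauss}. This proves local boundedness. When $\Omega=\X$, the choice $\eta=1$ gives the last assertion of the theorem.

Proposition \ref{lower} now applies to each $u_s$ with $s>0$. Hence \eqref{twopoint} and Fatou's lemma give \eqref{parab}.

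\step4 Combine \eqref{subd} with Lemma \ref{variation}, for $v=u_S$. Since $\frac12(a^2-b^2)\le a^2-ab$, we find
\[
\tfrac12\int\varphi\big(|\dd u|^2-|\dd u_S|^2\big)\dm\le\int\varphi\langle\Delta u,\log_uu_S\rangle+\langle\log_uu_S,\dd u(\nabla\varphi)\rangle\dm .
\]
Divide by $S$. By Theorem \ref{flow} and \eqref{liplam}, as $S\downarrow0$ the right hand side converges to
\[
\int\varphi|\Delta u|^2+\langle\Delta u,\dd u(\nabla\varphi)\rangle\dm .
\]
On the other hand, Proposition \ref{lsc} gives
\[
\B_\varphi(\pi_u)\le\liminf_{S\downarrow0}\frac1S\int_0^S\B_\varphi(\pi_{u_s})\,\dd s .
\]
Dividing \eqref{parab} on $[0,S]$ by $S$, we conclude that
\[
\B_\varphi(\pi_u)+K\int\varphi|\dd u|^2\dm\le\int\tfrac12|\dd u|^2\Delta\varphi+\varphi|\Delta u|^2+\langle\Delta u,\dd u(\nabla\varphi)\rangle\dm .
\]
In particular $\B_\varphi(\pi_u)$ is finite for every $\varphi$, which gives the regularity statements. Since $\bar\pi\cdot\omega|\Ric|=\bar\pi\cdot\bR+K|\dd u|^2\mm$, the last inequality is \eqref{bochner}.
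\end{proof}

\subsection{Lichnerowicz inequality}
We finally bring in the upper bound on the dimension. To do so, we apply the construction of $G$ with time as an additional direction.

\begin{thm}\label{lich}
Let $\Omega=\X$ be compact. Then every $u\in D(\Delta)$ satisfies
\begin{equation}\label{dim}
K\int|\dd u|^2\dm\le\frac{N-1}N\int|\Delta u|^2\dm .
\end{equation}
If $K>0$, then for every Sobolev map $u:\X\to\Y$ there is $p\in\Y$ such that
\[
\int\dY^2(u,p)\dm\le\frac{N-1}{KN}\int|\dd u|^2\dm .
\]
\end{thm}
\begin{proof}
Take $\varphi=\eta=1$, fix $S>0$, and put $\mathcal A:=\E(u)-\E(u_S)$. By \eqref{twopoint},
\begin{equation}\label{L}
L:=\limsup_{t\downarrow0}\int_0^S\!\!\int\sq_t\dsi\,\dd s\le\mathcal A-2K\int_0^S\E(u_s)\,\dd s .
\end{equation}

\step1 Let $U(x,s):=u_s(x)$ on $\X\times(0,S)$, and let $\mathsf v$ be a weak $L^2$ limit of $\dY(u_{s+h},u_s)/h$ as $h\downarrow0$. Then $\|\mathsf v\|^2_{L^2}\le\mathcal A$, and $|\partial_s(\phi\circ U)|\le\mathsf v$ for every $1$-Lipschitz $\phi$. By tensorization \cite{AGS}, $U$ is a Sobolev map on an open subset of the $\RCD$ space $\X\times\RR$. By \eqref{pull}, $\pi_U$ restricts to $\pi_{u_s}$ on $T_x$, and $\pi_U(\partial_s,\partial_s)\le\mathsf v^2$.

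Apply Lemma \ref{lambda} to $U$. The time component of the resulting map is
\[
\tau_{x,s}(p)=-\tfrac12\partial_s\sfd_p^2(U(x,s)).
\]
Fix $(x,s)$ and put $k:=\tau_{x,s}\circ u_s\in H^{1,2}$. Repeat the argument for \eqref{gram} with $\RR\oplus T_x$ in place of $T_x$. For a.e.\ $y$ it provides, besides $D_x$ and $D_y$, a vector $\zeta$ such that
\[
|\zeta|\le\mathsf v(x,s),\qquad D_y^{\mathsf T}\zeta=\nabla k(y),\qquad D_x^{\mathsf T}\zeta=z:=\pi_U(\partial_s,\cdot)|_{T_x}.
\]
The vector $z$ does not depend on $y$, and
\[
|\nabla k|^2+|z|^2-2z\cdot M\nabla k=|\Theta^{\mathsf T}\zeta|^2+|J^{1/2}D_y^{\mathsf T}\zeta|^2\le\mathsf v^2\,\sq_t .
\]
Integrate against $p_t(x,\cdot)$. The left hand side becomes at least $(P_t|\nabla k|^2-|\vP_t\nabla k|^2)(x)$. By separability, at a.e.\ $x$ the inequality \eqref{BL} holds for all $k$ at once. Therefore
\begin{equation}\label{trace}
(\Delta P_tk)^2(x)\le(1+o(1))\,N\,\mathsf v^2(x,s)\,\frac1{2t}\int\sq_t\,p_t\dm(y).
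\end{equation}

\step2 Let
\[
F(t):=\int_0^S\!\!\iint\tau_{x,s}(u_s(y))\,p_t(x,y)\,\dd s .
\]
Since $|\tau_{x,s}(u_s(y))|\le\mathsf v f_s^{1/2}$, we have $F(t)\to0$ as $t\downarrow0$. By \eqref{trace} and the Cauchy--Schwarz inequality, $\limsup_{t\downarrow0}F'(t)\le\sqrt{N\mathcal AL}$.

Split $f_{s+h}-f_s$ as in Step 2 of the proof of Theorem \ref{main}, and use the symmetry of $p_t$. This gives $\iint(f_0-f_S)p_t=4F(t)$. By Lemma \ref{energy}, $F(t)/t\to\mathcal A$.

Hence $\mathcal A\le\sqrt{N\mathcal AL}$, that is, $\mathcal A\le NL$. Combined with \eqref{L}, this gives
\[
2K\int_0^S\E(u_s)\,\dd s\le\frac{N-1}N\,\mathcal A\le\frac{N-1}N\,S\,\|\Delta u\|_{L^2}^2 .
\]
Dividing by $S$ and letting $S\downarrow0$ proves \eqref{dim}.

\step3 Let $K>0$ and $\lambda:=KN/(N-1)$, and start the flow from a Sobolev map $u$. By \eqref{dim} and Theorem \ref{flow},
\[
-\frac{\dd}{\dd s}\E(u_s)=|\dot u_s|^2\ge2\lambda\,\E(u_s)\qquad\text{for a.e.\ }s .
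\]
So $\E(u_s)\to0$ as $s\to\infty$, and $|\dot u_s|\le-\sqrt{2/\lambda}\,\frac{\dd}{\dd s}\sqrt{\E(u_s)}$. The flow thus has length at most $\sqrt{2\E(u)/\lambda}$. It converges in $L^2$ to a map of zero energy, that is, to a constant $p$. Hence $\int\dY^2(u,p)\dm\le2\E(u)/\lambda$, as claimed.
\end{proof}

\end{document}
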